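\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\defi}[1]{{\upshape\sffamily #1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\oo}{\otimes}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\lcd}{\operatorname{lcd}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\pD}{{}^{p}\!D}
\newcommand{\pH}{{}^{p}\!H}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main*}{Theorem on Local Cohomology of Secant and Cactus Varieties}
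\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Local cohomology with support in higher secant varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\PP^{N-1}$ be a smooth complex projective variety of dimension $n$, embedded by a sufficiently ample line bundle. For every $r$, we find the $\D$-module composition factors of the local cohomology modules in degrees $\geq N-2n$ with support in the cone over the $r$-th secant variety of $X$. Only two simple modules occur, and their multiplicities are given by a product formula in the Betti numbers of $X$. The same formula holds for cactus varieties, and hence for ideals of catalecticant minors. It determines the cohomological dimension as soon as $n>r^2/4+2r$. No smoothness assumption is made on the Hilbert scheme of points of $X$.
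\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

If $Y$ is a closed subvariety of a complex vector space $W$ with coordinate ring $S$, then the local cohomology modules $H^i_Y(S)$ are $\D$-modules of finite length. One would like to know their composition factors, or at least the \defi{cohomological dimension} $\cd(Y)=\max\{i:H^i_Y(S)\neq0\}$, which is a lower bound for the number of equations needed to define $Y$. For general, symmetric and skew-symmetric matrices of bounded rank, Raicu \cite{Rai16} computed the characters of the simple equivariant $\D$-modules, and Raicu and Weyman \cite{RW14,RW16} determined all the composition factors. These determinantal varieties are the secant varieties of three special families of homogeneous spaces. In this paper we study the same question for the higher secant varieties of an arbitrary smooth projective variety $X$. Two difficulties appear that are absent for matrices:
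\begin{itemize}
\item {\bf No finiteness of orbits.} Even for Veronese varieties, the secant varieties usually have infinitely many orbits. There is then no finite list of candidates for the composition factors, and the defining equations are in general unknown.
\item {\bf Singular Hilbert schemes.} The $r$-th secant variety is usually studied through a projective bundle over the Hilbert scheme of $r$ points on $X$. This Hilbert scheme is smooth only if $\dim(X)\leq2$ or $r\leq3$, and in general it is very singular \cite{Jel20}. The study of singularities in \cite{CLPS} is carried out in the smooth range. Local cohomology has been studied for $r=2$ by Olano and Raychaudhury \cite{OR}, and for $r=2$ and for curves by Chen, Dirks, Olano and Raychaudhury \cite{CDOR}. The case $r=1$ is treated in \cite{GS98,Swi15}.
\end{itemize}
We show that the local cohomology modules $H^{\dim(W)-j}_Y(S)$ with $j\leq 2\dim(X)$ are unaffected by the singularities of the Hilbert scheme, and we compute their composition factors for every $r$. We first state the answer for Veronese varieties, where it involves Gaussian binomial coefficients, as it does for matrices.

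\begin{theorem}\label{thm:veronese}
Let $n\geq1$, $r\geq2$ and $d\geq2r-1$. Let $W=\Sym^d\CC^{n+1}$, let $N=\dim(W)$, and let $Y\subset W$ be the closure of the set of sums of $r$ powers of linear forms. Write $E$ for the simple $\D$-module supported at the origin, and $D$ for the intersection homology $\D$-module of the Veronese cone. For $j\leq2n$ the module $H^{N-j}_Y(S)$ is a direct sum of copies of $E$ and $D$, and modulo $q^{2n+1}$ we have
\[
\sum_{j=0}^{2n}\left[H^{N-j}_Y(S)\right]q^j\equiv
\begin{cases}
\displaystyle q^{m(m+4)}\binom{n}{m}_{q^2}[E]+q^{n+(m+1)^2}\binom{n}{m-1}_{q^2}[D] & \text{if }r=2m,\\[3ex]
\displaystyle q^{n+1+m(m+4)}\binom{n}{m}_{q^2}[D] & \text{if }r=2m+1.
\end{cases}
\]
In particular
\[
\cd(Y)=\begin{cases}
N-m(m+4) & \text{if }r=2m\text{ and }2n\geq m(m+4),\\
N-n-1-m(m+4) & \text{if }r=2m+1\text{ and }n>m(m+4).
\end{cases}
\]
If $r\leq a\leq d-r$, then the same statements hold for the variety defined by the $(r+1)\times(r+1)$ minors of the catalecticant matrix $\Sym^a(\CC^{n+1})^*\to\Sym^{d-a}\CC^{n+1}$.
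\end{theorem}

\subsection*{Arbitrary smooth varieties}

Throughout the paper $X$ is a smooth connected complex projective variety of dimension $n\geq1$, $r\geq2$ is an integer, and $L$ is a line bundle on $X$ satisfying:
\begin{itemize}
\item[(H1)] $H^0(X,L)\to H^0(\xi,L|_\xi)$ is onto for every finite subscheme $\xi\subset X$ of length at most $2r$.
\item[(H2)] $H^0(X,L)\to L_x/\mf m_x^4L_x$ is onto for some $x\in X$.
\end{itemize}
Both conditions hold if $L$ is the $d$-th power of a very ample line bundle and $d\geq2r-1$. We put $W=H^0(X,L)^*$ and $N=\dim(W)$. For $\xi$ as in (H1) we write $\langle\xi\rangle=H^0(\xi,L|_\xi)^*\subset W$ for its span. The cones over the $r$-th \defi{cactus variety} and the $r$-th \defi{secant variety} of $X$ are the unions of the spaces $\langle\xi\rangle$, where $\xi$ runs over all subschemes of length $r$, respectively over the smoothable ones. We let $Y_r$ denote either of these two cones. In both cases $Y_1$ is the cone over $X$. As above, $E$ is the simple $\D_W$-module supported at the origin, and $D$ is the intersection homology $\D$-module of $Y_1$.

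Let $b_i$ be the Betti numbers of $X$. The primitive Betti numbers are $p_i=b_i-b_{i-2}$ for $i\leq n$, and $p_i=0$ for $i>n$. Define a power series with non-negative coefficients by
\begin{equation}\label{eq:defP}
P(t,q)=\prod_{i=1}^{n}\left(1+(-1)^i\,t\,q^{i+1}\right)^{(-1)^ip_i}\cdot\prod_{i=2}^{2n}\left(1+(-1)^i\,t^2q^{i+3}\right)^{(-1)^i(b_i-p_i)}.
\end{equation}

\begin{main*}[Section~\ref{sec:factors}]
For $j\leq2n$, every composition factor of $H^{N-j}_{Y_r}(S)$ is isomorphic to $E$ or to $D$. Modulo $q^{2n+1}$, the generating function $\sum_{j=0}^{2n}[H^{N-j}_{Y_r}(S)]\,q^j$ is the coefficient of $t^r$ in
\begin{equation}\label{eq:main}
\Big([E]+q^{n+1}\,(t+q^3t^2)\,[D]\Big)\cdot P(t,q).
\end{equation}
\end{main*}

We refer to this as the Main Theorem. Let $\lcd(Y_r)$ denote the \defi{local cohomological dimension} of the projectivization of $Y_r$ in $\PP^{N-1}$, that is, the largest $i$ for which $H^i_{Y_r}(S)$ is not supported at the origin. We write $\codim(X)=N-1-n$.

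\begin{corollary}\label{cor:cd}
Let $m=\lfloor r/2\rfloor$.
\begin{enumerate}
\item[(a)] Suppose that $n>m(m+4)$. Then $N-\cd(Y_r)$ is the lowest exponent of $q$ in the coefficient of $t^r$ in \eqref{eq:main}, and $N-\lcd(Y_r)$ is the lowest exponent with which $[D]$ occurs in that coefficient. Moreover $\lcd(Y_r)\geq\codim(X)-m(m+4)$.
\item[(b)] Suppose that $b_1\neq0$. Then $\cd(Y_r)\geq N-2r$, with equality if $r\leq n$. If $2r\leq n+1$ then $\lcd(Y_r)=\codim(X)-2(r-1)$.
\end{enumerate}
\end{corollary}

\begin{example}
For $r=2$ the coefficient of $[D]$ is $q^{n+1}(q^3+\sum_{i\geq1}p_iq^{i+1})$. When $n\geq4$ it follows that $\lcd(Y_2)$ is $\codim(X)-2$ if $b_1\neq0$, and $\codim(X)-3$ otherwise. This agrees with the formula of Olano and Raychaudhury \cite{OR}.
\end{example}

\begin{remark}
The answer does not depend on $L$, and it is the same for secant and cactus varieties, although for high degree Veronese varieties these differ once $n\geq6$ and $r\geq14$ \cite{BB14}. The Main Theorem also computes Lyubeznik numbers at the vertex. For $j\leq n$ only $E$ occurs, and $\lambda_{0,j}$ is its multiplicity. In the setting of Theorem~\ref{thm:veronese} and for all $j\leq2n$, the multiplicities of $E$ and $D$ are $\lambda_{0,j}$ and $\lambda_{n+1,j}$, and the other $\lambda_{i,j}$ vanish.
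\end{remark}

\begin{remark}
We do not determine the modules with $j>2n$. Outside the range of the Main Theorem we prove only the lower bound for $\cd(Y_r)$ in Proposition~\ref{prop:allr}. Condition (H1) excludes Segre varieties in their minimal embedding, and Veronese varieties of small degree. Some such condition is necessary: for large symmetric matrices of rank at most $4$ one has $\cd=N-14$ \cite{RW16}, while Theorem~\ref{thm:veronese} gives $N-12$ for $r=4$ and $d\geq7$.
\end{remark}

\subsection*{Strategy for computing the composition factors}

We replace the Hilbert scheme by the symmetric powers of $X$. A vector in $Y_r$ is a sum of linear functionals on the jets of $L$ at finitely many points. For $k\geq2$, the functionals carried by a scheme of length $k$ at a given point form a variety which may be very complicated, but which is stable under translation by the $(n+1)$-dimensional space of functionals on $1$-jets. Together with the $n$ directions in which the point can move, this pushes the contribution of every non-reduced scheme into perverse degree at least $2n+1$. In lower degrees only $E$ and $D$ are left.

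To find their multiplicities we use, as \cite{Rai16} does for a different purpose, the Fourier transform. Its stalk at a linear form $s$ is the compactly supported cohomology of the intersection of $Y_r$ with a real half-space. In our range, we identify this with the Koszul homology of a configuration space of the hyperplane section defined by $s$. The latter is computed by treating configuration spaces as commutative monoids, following Randal-Williams \cite{RaW}. A smooth and a nodal hyperplane section give two independent linear equations for the two multiplicities.

\subsection*{Organization}

Section~\ref{sec:prelim} collects what we need about perverse sheaves, hyperplane sections and Koszul complexes. Section~\ref{sec:cycles} relates $Y_r$ to zero-cycles on $X$. Section~\ref{sec:homology} contains the homology calculation, and Section~\ref{sec:factors} the proof of the Main Theorem. Theorem~\ref{thm:veronese} and Corollary~\ref{cor:cd} are deduced in Section~\ref{sec:applications}.

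\section{Preliminaries}\label{sec:prelim}

Sheaves and (co)homology are taken in the classical topology, with rational coefficients.

\subsection{Perverse sheaves {\cite{BBD,HTT}}}\label{subsec:perverse}

We write $\pD^{\geq a}$ and $\pH^j$ for the middle perverse $t$-structure on constructible complexes. We let $\delta$ be the skyscraper sheaf at $0\in W$, and $\IC$ the intersection complex of $Y_1$. We use the following standard facts.
\begin{itemize}
\item[(P1)] The Riemann--Hilbert correspondence takes $H^{N-j}_Y(S)$ to the Verdier dual of $\pH^j(\QQ_Y)\oo\CC$. It takes $E$ and $D$ to the self-dual objects $\delta\oo\CC$ and $\IC\oo\CC$.
\item[(P2)] A complex whose ordinary cohomology sheaves lie in degrees $\geq0$ belongs to $\pD^{\geq0}$. Pull-back along a smooth map of relative dimension $a$ takes $\pD^{\geq0}$ into $\pD^{\geq a}$.
\item[(P3)] If $f$ is an affine morphism then $Rf_!$ preserves $\pD^{\geq a}$ (Artin vanishing).
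\item[(P4)] If a complex $K$ on $W$ is equivariant for scaling, then its costalk at the origin is $R\Gamma_c(W,K)$.
\end{itemize}
The \defi{convolution} of complexes on $W$ is $K*K'=R\,\mathrm{add}_!(K\boxtimes K')$, where $\mathrm{add}:W\times W\to W$ is the sum. Its unit is $\delta$, and (P3) gives
\begin{equation}\label{eq:conv}
\pD^{\geq a}*\pD^{\geq b}\subset\pD^{\geq a+b}.
\end{equation}

We view a non-zero section $s\in H^0(X,L)$ as a linear form on $W$, and define
\[
W_s=\{\phi\in W:\operatorname{Re}s(\phi)\leq0\},\qquad\Phi_s(K)=R\Gamma_c(W_s,K).
\]
For $K$ equivariant, $\Phi_s(K)$ is a stalk of its Fourier--Sato transform \cite{Bry86}.

\begin{lemma}\label{lem:leftexact}
If $K$ is a perverse sheaf on $W$ which is equivariant for scaling, then $\Phi_s(K)$ has no cohomology in negative degrees.
\end{lemma}

\begin{proof}
Let $\Omega=\{s=1\}$. On $\{s\neq0\}\simeq\CC^*\times\Omega$, the complex $K$ is the pull-back of $K'[1]$ for a perverse sheaf $K'$ on $\Omega$. The complement of $W_s$ is the product of an open half-plane with $\Omega$, so $R\Gamma_c(W\setminus W_s,K)=R\Gamma_c(\Omega,K')[-1]$. By (P3) this lies in degrees $\geq1$, while $R\Gamma_c(W,K)$ lies in degrees $\geq0$. The long exact sequence for $W_s\subset W$ gives the result.
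\end{proof}

\subsection{Hyperplane sections {\cite{Lam81}}}\label{subsec:lefschetz}

We call $s\neq0$ a \defi{test section of index $w$} if the Betti numbers of its zero locus $Z\subset X$ are
\begin{equation}\label{eq:test}
b_{i-2}(Z)=b_i-p_i\quad\text{for }i\neq n+1,\qquad b_{n-1}(Z)=b_{n+1}+w.
\end{equation}

\begin{lemma}\label{lem:test}
There is an integer $v\geq1$ such that every section defining a smooth divisor is a test section of index $v$. There is also a test section of index $v-1$.
\end{lemma}

\begin{proof}
For smooth $Z$, the Lefschetz hyperplane theorem and Poincar\'e duality give \eqref{eq:test} with $w$ equal to the dimension $v$ of the vanishing homology $\ker(H_{n-1}(Z)\to H_{n-1}(X))$. By (H2), some section has a singular point of type $A_2$. A nearby smooth section contains the corresponding Milnor fiber, which lies in a ball in $X$ and contains two $(n-1)$-spheres with intersection number $\pm1$. Therefore $v\geq1$.

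The vanishing homology is spanned by the vanishing cycles of a Lefschetz pencil, so the pencil has a nodal member whose vanishing cycle is non-zero. Up to homotopy this member is obtained from $Z$ by attaching an $n$-cell along that cycle. This lowers $b_{n-1}(Z)$ by one and preserves the other Betti numbers.
\end{proof}

Let $M$ be the total space of $L^{-1}$, and let $M_Z$ be its restriction to $Z$. The natural map $\pi:M\to Y_1\subset W$ contracts the zero section and is an isomorphism elsewhere. The stalk of $\IC[-n-1]$ at the origin is the primitive cohomology of $X$, so the decomposition theorem gives
\begin{equation}\label{eq:decomp}
R\pi_*\QQ_M\simeq\IC[-n-1]\oplus\bigoplus_{i=2}^{2n}\delta^{\oplus(b_i-p_i)}[-i].
\end{equation}

\begin{lemma}\label{lem:PhiIC}
If $s$ is a test section of index $w$, then $\Phi_s(\delta)=\QQ$ and $\Phi_s(\IC)=\QQ^w$, both concentrated in degree $0$.
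\end{lemma}

\begin{proof}
The first claim is clear. The fiber of $\pi^{-1}(W_s)\to X$ is a complex line over a point of $Z$. Over any other point it is a closed half-plane, which has no compactly supported cohomology. Hence $H^i\Phi_s(R\pi_*\QQ_M)=H^i_c(M_Z)=H^{i-2}(Z)$. Now compare \eqref{eq:test} with \eqref{eq:decomp}.
\end{proof}

\subsection{Chains and Koszul complexes}\label{subsec:chains}

For a locally compact semialgebraic set $V$, let $\Ch(V)$ be the complex of reduced normalized singular chains on the one-point compactification $V^+$. Its homology is the Borel--Moore homology $H^{\BM}_*(V)$, dual to $H_c^*(V)$. It is functorial for proper maps and for restriction to open subsets. If $V'\subset V$ is closed then $\Ch(V)/\Ch(V')\to\Ch(V\setminus V')$ is a quasi-isomorphism. The shuffle product $\Ch(V)\oo\Ch(V')\to\Ch(V\times V')$ is a natural quasi-isomorphism, and it is strictly associative and graded-commutative.

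For a sequence of spaces $V_\bullet=(V_k)_{k\geq0}$ we put $\Ch(V_\bullet)=\bigoplus_k\Ch(V_k)$, and call $k$ the \defi{weight}. Commutative, associative and unital products $V_k^+\wedge V_l^+\to V_{k+l}^+$ make $\Ch(V_\bullet)$ a commutative dg algebra. For a graded vector space $H$, we write $\Sym(H)$ for the free graded-commutative algebra on $H$, and $H[a]$ for $H$ with homological degrees raised by $a$. As we work over $\QQ$, a choice of cycles representing a basis of $H_*^{\BM}(V)$ gives a quasi-isomorphism of algebras
\begin{equation}\label{eq:sym}
\Sym(H^{\BM}_*(V))\longrightarrow\Ch(\Sym^\bullet V).
\end{equation}

Let $R$ be a commutative dg algebra and $\mc M$ a dg module, both with non-negative weights. Let $B$ be a finite dimensional space in positive degrees and weights, and let $\partial:B\to R$ be a map of degree $-1$ and weight $0$ whose values are cycles. The \defi{Koszul complex} $\mc M\langle B\rangle$ is $\mc M\oo\Sym(B)$, with the differential extending $\partial$ by the Leibniz rule.
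\begin{itemize}
\item[(K1)] The functor $\mc M\mapsto\mc M\langle B\rangle$ is exact and preserves quasi-isomorphisms. If $\mc M$ has no homology in degrees $<a$, then neither does $\mc M\langle B\rangle$.
\item[(K2)] Changing the values of $\partial$ by boundaries does not change $\mc M\langle B\rangle$ up to isomorphism.
\item[(K3)] For the tautological $\partial$, the complex $\Sym(H)\langle H[1]\rangle$ is quasi-isomorphic to $\QQ$.
\end{itemize}
For (K1), filter by the number of factors from $B$, which is bounded in each weight. For (K2), if $\partial'b=\partial b+d\rho(b)$, use the substitution $b\mapsto b+\rho(b)$.

\section{Secant varieties and zero-cycles}\label{sec:cycles}

In the cactus case we call every finite subscheme of $X$ \defi{admissible}. In the secant case we reserve this word for the smoothable ones. Admissible schemes of length $k$ form a closed subset of the Hilbert scheme. A scheme is admissible if and only if its connected components are, and this depends only on their isomorphism classes as abstract schemes \cite{BJ17}. If $\xi$ is admissible with cycle $[\xi]$, and $x\in X$, then $\xi$ lies in an admissible scheme with cycle $[\xi]+x$, namely a limit of $\xi\sqcup\{y\}$ as $y\to x$.

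Let $\Delta\to X$ be the vector bundle with fibers $\Delta_x=(L_x/\mf m_x^rL_x)^*$, and let $J_x=(L_x/\mf m_x^2L_x)^*\subset\Delta_x$, so that $\dim(J_x)=n+1$. For $0\leq k\leq r$, let $G_k(x)\subset\Delta_x$ be the set of functionals that factor through an admissible scheme of length at most $k$ supported at $x$. By the properness of the Hilbert scheme, these sets are the fibers of a closed subvariety $\mc G_k\subset\Delta$. We have $\mc G_0=X$ and $\mc G_1=M$. Local coordinates and a local trivialization of $L$ identify the sets $G_k(x)$ for nearby points $x$.

The next lemma is a form of a known fact about Macaulay inverse systems: adding an affine-linear term to a polynomial of degree at least two does not change its apolar algebra up to isomorphism (see \cite{Jel17}).

\begin{lemma}\label{lem:translate}
If $k\geq2$ then $G_k(x)$ is stable under translation by $J_x$.
\end{lemma}

\begin{proof}
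Let $\psi\in G_k(x)$ and $\eta\in J_x$. Every element of $J_x$ factors through a scheme of length at most two, and such schemes are smoothable. We may thus assume that $\psi\notin J_x$. Trivialize $L$ and view $\psi,\eta$ as functionals on $\CC[[y_1,\cdots,y_n]]$, with
\[\eta(f)=\eta_0f(0)+\sum_i\eta_i\,(\partial_if)(0).\]
Let $a\geq2$ be maximal such that $\psi(\mf m^a)\neq0$, and choose $h\in\mf m^a$ with $\psi(h)=1$. Then $\psi(hf)=f(0)$ for all $f$. As $h\in\mf m^2$, the substitution $y_i\mapsto y_i+\eta_ih$ is an automorphism $g$, and $g(f)\equiv f+h\sum_i\eta_i\partial_if$ modulo $h^2$. It follows that
\[\psi\big((1+\eta_0h)\cdot g(f)\big)=\psi(f)+\eta(f).\]
If $\psi$ vanishes on an ideal $I$, then $\psi+\eta$ vanishes on $g^{-1}(I)$, which defines an isomorphic scheme.
\end{proof}

For $0\leq k\leq r$ define
\[
T_k=\{(\phi,\gamma)\in W\times\Sym^kX:\phi\in\langle\xi\rangle\text{ for some admissible }\xi\text{ with }[\xi]=\gamma\}.
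\]
This is a closed subvariety, and its projection to $W$ is proper with image $Y_k$. The following is a version for cycles of the uniqueness of the minimal scheme spanning a given vector, as in \cite{BB14}.

\begin{lemma}\label{lem:cycle}
\begin{enumerate}
\item[(a)] The sum map identifies $\prod_xG_{k_x}(x)$ with the fiber of $T_k$ over $\gamma=\sum_xk_x\cdot x$.
\item[(b)] For $\phi\in Y_r$ there is an effective cycle $c(\phi)$ such that, for all $k\leq r$, we have $(\phi,\gamma)\in T_k$ if and only if $\gamma\geq c(\phi)$.
\item[(c)] Let $U_u=Y_u\setminus Y_{u-1}$, with $Y_0=\{0\}$ and $Y_{-1}=\emptyset$. The map $c:U_u\to\Sym^uX$ is continuous. For $u\leq k\leq r$, the map $(\phi,\gamma')\mapsto(\phi,c(\phi)+\gamma')$ is a homeomorphism from $U_u\times\Sym^{k-u}X$ onto the preimage of $U_u$ in $T_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
An element $\phi\in\langle\xi\rangle$ is a sum of local components $\phi_x\in\Delta_x$. If $\xi$ and $\xi'$ have length at most $r$, then (H1) applied to $\xi\cup\xi'$ shows that an element of $\langle\xi\rangle\cap\langle\xi'\rangle$ has the same local components with respect to both schemes. Since admissible schemes can be enlarged at any point, (a) follows. So does (b), if we let the multiplicity of $x$ in $c(\phi)$ be the least $k$ with $\phi_x\in G_k(x)$.

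By (b), $U_u$ is the locus where $c(\phi)$ has degree $u$. Over this locus the proper map $T_u\to Y_u$ is bijective, hence a homeomorphism, so $c$ is continuous there. The map in (c) is then a continuous bijection between spaces which are proper over $U_u$, and is therefore a homeomorphism.
\end{proof}

\section{Some homology calculations in a half-space}\label{sec:homology}

The goal of this section is the following formula. It is the only result from this section that is used in the proof of the Main Theorem.

\begin{proposition}\label{prop:halfspace}
If $s$ is a test section of index $w$, then modulo $q^{2n+1}$ the polynomial $\sum_j\dim H^j_c(Y_r\cap W_s)\cdot q^j$ is the coefficient of $t^r$ in
\[\big(1+w\cdot q^{n+1}(t+q^3t^2)\big)\cdot P(t,q).\]
\end{proposition}

We fix $s\neq0$ with zero locus $Z$. For a space mapping to $W$, a superscript $s$ denotes the preimage of $W_s$. We use three spaces of generators:
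\[
A=H_*(Z)[2],\qquad B=\bigoplus_{i>0}H_i(X)[1],\qquad C=H_*(Z)[5],
\]
where $A$ and $B$ have weight one and $C$ has weight two.

Addition of cycles makes $\Ch(T^s_\bullet)$ a module over $\Ch(\Sym^\bullet X)$, if we declare it to be zero in weights greater than $r$. We choose cycles representing a basis of $H_*(X)$, using a point $x_0$ in degree zero. The cycles of positive degree define a map $\partial$ on $B$, and hence a Koszul complex $\Ch(T_\bullet^s)\langle B\rangle$.

\begin{lemma}\label{lem:koszul}
The weight $r$ part of $\Ch(T^s_\bullet)\langle B\rangle$ is quasi-isomorphic to $\Ch(Y_r^s)$.
\end{lemma}

\begin{proof}
Define a map $\epsilon$ to $\Ch(Y_r^s)$ as the push-forward on the summand $\Ch(T_r^s)$, and as zero on the summands involving $B$. The composite $X\times T_{r-1}\to T_r\to Y_r$ factors through the projection to $T_{r-1}$, and a normalized chain of positive degree on $X$ pushes forward to zero on a point. Therefore $\epsilon$ is a chain map.

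Filter the source and the target using the closed subsets $Y_u^s$ and their preimages. By (K1) and Lemma~\ref{lem:cycle}(c), it suffices to prove that the analogous map is a quasi-isomorphism with $Y_r^s$ replaced by $U_u^s$, and $T_k^s$ by $U_u^s\times\Sym^{k-u}X$. By \eqref{eq:sym}, we may then replace the module of chains by $\Ch(U_u^s)\oo\Sym(H_*(X))$, with the first factor in weight $u$. By (K3), its Koszul complex is quasi-isomorphic to the subcomplex $\Ch(U_u^s)\oo\QQ[x_0]$. In weight $r$ this is $\Ch(U_u^s)\oo x_0^{r-u}$, on which $\epsilon$ is the identity.
\end{proof}

For $k\geq0$ let $F_k$ be the space of unordered $k$-tuples of points of $M$ lying over distinct points of $X$. It is a vector bundle of rank $k$ over the configuration space of $X$, and it maps to $W$ by summation. Let $F_k^Z\subset F_k$ consist of the tuples lying over $Z$. Define a product $F_k^+\wedge F_l^+\to F_{k+l}^+$ by taking the union of two tuples when they lie over disjoint subsets of $X$, and the point at infinity otherwise. Since $W_s$ is closed under addition, we obtain commutative dg algebras $\Ch(F^Z_\bullet)\subset\Ch(F^s_\bullet)$. The zero section $X\subset F_1^s$ and our chosen cycles define $\Ch(F_\bullet^s)\langle B\rangle$.

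\begin{lemma}\label{lem:reduced}
\begin{enumerate}
\item[(a)] For $j\leq2n+1$, the group $H_j^{\BM}(Y_r^s)$ is isomorphic to the homology of $\Ch(F_\bullet^s)\langle B\rangle$ in weight $r$ and degree $j$. If $s$ defines a smooth divisor then this holds for all $j$.
\item[(b)] The inclusion $\Ch(F_\bullet^Z)\subset\Ch(F_\bullet^s)$ is a quasi-isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $k\leq r$, let $T_k'\subset T_k$ be the closed subset lying over non-reduced cycles. Its complement is $F_k$. Adding a point to a non-reduced cycle keeps it non-reduced, so the chains on $(T'_\bullet)^s$ form a submodule of $\Ch(T_\bullet^s)$. In weights $\leq r$, the quotient module maps quasi-isomorphically to $\Ch(F_\bullet^s)$. By (K1) and Lemma~\ref{lem:koszul}, it is enough to show that $H^j_c((T_k')^s)=0$ for $j<2n+2$, and for all $j$ in the smooth case. By the Leray spectral sequence, we may check this on the fiber over each non-reduced cycle $\gamma$.

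Let $x$ be a multiple point of $\gamma$. By Lemmas~\ref{lem:translate} and~\ref{lem:cycle}(a), the fiber of $T_k$ over $\gamma$ is a subset of $W$ which is stable under translation by $J_x$. If $s$ vanishes on $J_x$, then its intersection with $W_s$ has $J_x\simeq\CC^{n+1}$ as a direct factor, so $H^j_c$ vanishes for $j<2n+2$. If $s$ does not vanish on $J_x$, choose a complement to $J_x$ inside $\ker(s)$. The intersection with $W_s$ then has the closed half-space $J_x\cap W_s$ as a direct factor, so all the groups $H^j_c$ vanish. The first case occurs only when $x$ is a singular point of the divisor of $s$.

(b) The fibers of $F_k^s\setminus F_k^Z$ over configurations not contained in $Z$ are closed half-spaces, so this set has no compactly supported cohomology.
\end{proof}

We next describe $\Ch(F_\bullet^Z)$. The rank two bundle $\Gamma=M_Z\times_ZM_Z$ has a proper map to $\Sym^2M_Z$. The Thom isomorphism gives $H_*^{\BM}(M_Z)=A$ and $H_*^{\BM}(\Gamma)[1]=C$. Cycles representing a basis of $H_*^{\BM}(\Gamma)$ therefore define a map $\partial:C\to\Ch(\Sym^\bullet M_Z)$. For manifolds, the following lemma is the rational form of \cite[Theorem~1.2]{RaW}, and it recovers a formula of Knudsen. As $Z$ may be singular we include a proof. It uses the same filtration as \cite{RaW}, which goes back to Arnol'd and Segal.

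\begin{lemma}\label{lem:conf}
Restriction to the open subsets $F_k^Z\subset\Sym^kM_Z$, extended by zero on $C$, is a quasi-isomorphism of algebras $\Ch(\Sym^\bullet M_Z)\langle C\rangle\to\Ch(F_\bullet^Z)$.
\end{lemma}

\begin{proof}
This is a map of dg algebras, since the image of $\Gamma$ is disjoint from $F_2^Z$. Every effective cycle on $Z$ can be written uniquely as $\gamma_0+2\gamma_1$ with $\gamma_0$ reduced and $\gamma_1$ effective. The conditions $\deg(\gamma_0)\leq u$ define a filtration of $\Sym^\bullet M_Z$ by closed subsets, which is stable under multiplication by $\Gamma$. Let $\Sigma_{u,m}\subset\Sym^{u+2m}M_Z$ be the stratum where $\deg(\gamma_0)=u$. Multiplication gives a proper map
\[F_u^Z\times\Sym^m\Gamma\longrightarrow\Sigma_{u,m}.\]
Over the cycle $\gamma=\gamma_0+2\gamma_1$ it restricts to
\[\CC^u\times\prod_x\Sym^{\gamma_1(x)}(\CC^2)\longrightarrow\prod_x\Sym^{\gamma(x)}(\CC),\]
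where $\Sym$ denotes symmetric powers of spaces. This is a finite surjection between quotients of $\CC^{u+2m}$ by finite linear groups. On both sides $H_c^*$ is one-dimensional and lies in top degree, so the map is an isomorphism on $H_c^*$. By the Leray spectral sequence, the same is true for the map of total spaces.

It follows from \eqref{eq:sym} that the $u$-th graded piece of $\Ch(\Sym^\bullet M_Z)$ is quasi-isomorphic, as a module over $\Sym(H_*^{\BM}(\Gamma))$, to $\Ch(F_u^Z)\oo\Sym(H_*^{\BM}(\Gamma))$. By (K3), its Koszul complex is acyclic in all weights other than $u$. In weight $u$ it maps quasi-isomorphically to $\Ch(F_u^Z)$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:halfspace}]
By Lemma~\ref{lem:reduced}(b), our chosen cycles on the zero section are homologous in $F_1^s$ to cycles on $F_1^Z=M_Z$. By (K1), (K2) and Lemma~\ref{lem:conf}, we may replace $\Ch(F_\bullet^s)\langle B\rangle$ first by $\Ch(F_\bullet^Z)\langle B\rangle$, and then by $\Ch(\Sym^\bullet M_Z)\langle B\oplus C\rangle$. Applying \eqref{eq:sym}, (K2) and (K1) once more, we arrive at a dg algebra
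\begin{equation}\label{eq:model}
\Sym(A\oplus B\oplus C),\qquad\partial A=0,\quad\partial B\subset A,\quad\partial C\subset\Sym^2A.
\end{equation}

The map $B\to A$ has components $g_i:H_i(X)\to H_{i-2}(Z)$ for $i\geq1$. Pushing forward to $H_i^{\BM}(M)=H_{i-2}(X)$ shows that the composite of $g_i$ with $H_{i-2}(Z)\to H_{i-2}(X)$ is the cap product with $c_1(L^{-1})$. For $i\leq n$ we have $H_{i-2}(Z)=H_{i-2}(X)$ by the Lefschetz hyperplane theorem, which applies because $X\setminus Z$ is smooth and affine. By hard Lefschetz, $g_i$ is then onto, with a kernel of dimension $p_i$. For $i>n$, hard Lefschetz shows that $g_i$ is injective. By \eqref{eq:test}, its cokernel has dimension $w$ if $i=n+1$, and is zero otherwise.

Let $B'$ and $A'$ be the kernel and cokernel of $B\to A$, and write $B=B'\oplus B''$. By (K3) and (K1), dividing \eqref{eq:model} by the ideal generated by $B''$ and $\partial B''$ does not change its homology. The quotient is
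\begin{equation}\label{eq:small}
\Sym(A'\oplus B'\oplus C),\qquad\partial A'=\partial B'=0,\quad\partial C\subset\Sym^2A'.
\end{equation}
The space $A'$ has dimension $w$ and lies in degree $n+1$. The image of the differential in \eqref{eq:small} therefore lies in degrees $\geq2n+2$, so in degrees $\leq2n+1$ the algebra equals its homology. Recording weight by $t$ and degree by $q$, and using \eqref{eq:test} for $C$, the Poincar\'e polynomials of $A'$, $B'$ and $C$ are respectively
\[
w\,t\,q^{n+1},\qquad\sum_{i=1}^np_i\,t\,q^{i+1},\qquad w\,t^2q^{n+4}+\sum_{i=2}^{2n}(b_i-p_i)\,t^2q^{i+3}.
\]
The generators counted by the two sums give the series $P(t,q)$. A product of two of the remaining generators has degree at least $2n+2$. The proposition now follows from Lemma~\ref{lem:reduced}(a).
\end{proof}

\section{The composition factors of local cohomology}\label{sec:factors}

In this section we prove the Main Theorem. Let $\mc T$ be the class of constructible complexes $K\in\pD^{\geq0}$ on $W$ such that every composition factor of $\pH^j(K)$ is $\delta$ when $j\leq n$, and is $\delta$ or $\IC$ when $j\leq2n$. For a variety $V$ with a given map $f:V\to W$ we write $K_V=Rf_!\QQ_V$. If a product $V\times V'$ is mapped to $W$ by summation, then $K_{V\times V'}=K_V*K_{V'}$.

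\begin{lemma}\label{lem:T}
The class $\mc T$ is closed under extensions, direct summands, the shift $[-1]$, and convolution.
\end{lemma}

\begin{proof}
The first three properties are immediate. An object of $\mc T$ is an iterated extension of objects $\delta[-j]$ with $j\geq0$, objects $\IC[-j]$ with $j\geq n+1$, and objects of $\pD^{\geq2n+1}$, so it suffices to convolve two of these. Convolution with $\delta[-j]$ is a shift. All the other products lie in $\pD^{\geq2n+1}$ by \eqref{eq:conv}.
\end{proof}

\begin{lemma}\label{lem:punctual}
Let $k_1,\cdots,k_m\geq0$ with $k_1+\cdots+k_m\leq r$, and map $V=\mc G_{k_1}\times_X\cdots\times_X\mc G_{k_m}$ to $W$ by summation. Then $K_V\in\mc T$.
\end{lemma}

\begin{proof}
If all $k_i=0$ then $K_V=\delta\oo R\Gamma(X,\QQ)$. If $\max_ik_i=1$ then $V\to W$ is the composite of a vector bundle $V\to M$ with $\pi$, and we conclude by \eqref{eq:decomp}. Suppose now that some $k_i\geq2$. We show that $K_V\in\pD^{\geq2n+1}$.

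Factor the map to $W$ as $V\overset{f}{\to}\Delta\to W$, where $f$ is the fiberwise sum. Over a coordinate ball $O$ around $x$ on which $L$ is trivial, $f$ is the product of the identity of $O$ with the map $f_x:V_x\to\Delta_x$. By Lemma~\ref{lem:translate}, $J_x$ acts on $V_x$ by translation in the $i$-th factor, and $f_x$ is equivariant. Hence over $O$ the complex $Rf_!\QQ_V$ is pulled back along
\[O\times\Delta_x\longrightarrow\Delta_x/J_x\]
from a complex with ordinary cohomology in degrees $\geq0$. This map is smooth of relative dimension $n+(n+1)$, so $Rf_!\QQ_V\in\pD^{\geq2n+1}$ by (P2).

The support of $Rf_!\QQ_V$ lies in the closed cone $\Delta'\subset\Delta$ of functionals that factor through some scheme of length at most $r$. By (H1), the map $\Delta'\to W$ sends only the zero section to $0$, so it is proper, and it is injective away from the zero section. It is thus finite over $W\setminus\{0\}$, and the restriction of $K_V$ to $W\setminus\{0\}$ lies in $\pD^{\geq2n+1}$ by (P3). By (P4), the costalk of $K_V$ at the origin is $R\Gamma_c(V,\QQ)$. This lies in degrees $\geq2n+2$, because every fiber $V_x$ has $J_x$ as a direct factor. The two estimates together give $K_V\in\pD^{\geq2n+1}$.
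\end{proof}

\begin{proposition}\label{prop:factors}
The constant sheaf $\QQ_{Y_r}$ belongs to $\mc T$.
\end{proposition}

\begin{proof}
For a partition $\lambda=(\lambda_1,\cdots,\lambda_l)$ of size at most $r$, let $U_\lambda\subset Y_r$ be the set of vectors $\phi$ for which $c(\phi)$ has multiplicities $\lambda$. Filter $Y_r$ first by the degree of $c(\phi)$, and then by the number of points in its support. By Lemma~\ref{lem:cycle}(c) this is a filtration by closed subsets, and it exhibits $\QQ_{Y_r}$ as an iterated extension of the complexes $K_{U_\lambda}$.

Consider $V=\mc G_{\lambda_1}\times\cdots\times\mc G_{\lambda_l}$, with points $(x_i,\psi_i)_i$ where $\psi_i\in G_{\lambda_i}(x_i)$. Let $V_1,V_2,\cdots$ be the closed subsets
\[\{x_i=x_{i'}\}\quad(i<i'),\qquad\{\psi_i\in G_{\lambda_i-1}(x_i)\}\quad(1\leq i\leq l),\]
and let $V^0$ be the complement of their union. By Lemma~\ref{lem:cycle}, the sum map $V^0\to U_\lambda$ is the finite covering obtained by ordering the points of equal multiplicity in $c(\phi)$. So $K_{U_\lambda}$ is a direct summand of $K_{V^0}$.

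Write $V_I=\bigcap_{a\in I}V_a$, with $V_\emptyset=V$. The Mayer--Vietoris resolution
\[0\longrightarrow\QQ_{V^0}\longrightarrow\QQ_V\longrightarrow\bigoplus_{|I|=1}\QQ_{V_I}\longrightarrow\bigoplus_{|I|=2}\QQ_{V_I}\longrightarrow\cdots\]
shows that $K_{V^0}$ is an iterated extension of the complexes $K_{V_I}[-|I|]$. Each $V_I$ is a product of varieties as in Lemma~\ref{lem:punctual}, so $K_{V_I}$ is a convolution of objects of $\mc T$. We conclude by Lemma~\ref{lem:T}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $\mc P_j=\pH^j(\QQ_{Y_r})$. By Proposition~\ref{prop:factors}, for $j\leq2n$ the composition factors of $\mc P_j$ are $\delta$ and $\IC$, say with multiplicities $e_j$ and $d_j$. By (P1), $H^{N-j}_{Y_r}(S)$ has composition factors $E$ and $D$ with the same multiplicities.

Let $s$ be a test section of index $w$, and consider the spectral sequence
\[H^a(\Phi_s(\mc P_j))\Longrightarrow H_c^{a+j}(Y_r\cap W_s).\]
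By Lemma~\ref{lem:leftexact} its terms vanish for $a<0$. By Lemma~\ref{lem:PhiIC}, for $j\leq2n$ they vanish for all $a\neq0$, and the term with $a=0$ has dimension $e_j+w\cdot d_j$. The differentials increase $a$ and decrease $j$, so none of them affects these terms. Therefore
\[\dim H_c^j(Y_r\cap W_s)=e_j+w\cdot d_j\quad\text{for }j\leq2n.\]
By Lemma~\ref{lem:test}, we can compare this with Proposition~\ref{prop:halfspace} both for $w=v$ and for $w=v-1$. Subtracting the two equalities shows that, modulo $q^{2n+1}$, $\sum_jd_jq^j$ is the coefficient of $t^r$ in $q^{n+1}(t+q^3t^2)P(t,q)$. It then follows that $\sum_je_jq^j$ is the coefficient of $t^r$ in $P(t,q)$.
\end{proof}

\section{Veronese varieties and cohomological dimension}\label{sec:applications}

\begin{proof}[Proof of Theorem~\ref{thm:veronese}]
For $X=\PP^n$, the $q$-binomial theorem gives
\begin{equation}\label{eq:PPn}
P(t,q)=\prod_{i=1}^n(1+t^2q^{2i+3})=\sum_{m=0}^nt^{2m}q^{m(m+4)}\binom{n}{m}_{q^2}.
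\end{equation}
Substituting this in \eqref{eq:main} yields the stated multiplicities. The formulas for $\cd(Y)$ follow by reading off the lowest power of $q$, whose exponent is at most $2n$ under the stated assumptions.

The cone $Y_1$ is the quotient of $\CC^{n+1}$ by the $d$-th roots of unity, so $\IC=\QQ_{Y_1}[n+1]$. In the category of perverse sheaves we get
\[\operatorname{Ext}^1(\IC,\IC)=H^1(Y_1)=0,\qquad\operatorname{Ext}^1(\IC,\delta)=H^{-n}(\{0\})=0.\]
By duality $\operatorname{Ext}^1(\delta,\IC)=0$, and clearly $\operatorname{Ext}^1(\delta,\delta)=0$. Hence the modules $H_Y^{N-j}(S)$ with $j\leq2n$ are semisimple. Finally, for $r\leq a\leq d-r$ the catalecticant minors of size $r+1$ define the $r$-th cactus variety as a set \cite{BB14}, so the last assertion is the cactus case of the Main Theorem.
\end{proof}

For a smooth hyperplane section, the calculation in Section~\ref{sec:homology} is valid in all degrees. This gives a bound with no restriction on $r$ in terms of $n$. Let $P^0(t,q)$ be the product \eqref{eq:defP} with its last factor $1+t^2q^{2n+3}$ omitted.

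\begin{proposition}\label{prop:allr}
If $t^rq^j$ has a non-zero coefficient in $P^0(t,q)$ then $\cd(Y_r)\geq N-j$. In particular, $Y_r$ cannot be defined set-theoretically by fewer than $N-j$ equations.
\end{proposition}

\begin{proof}
Let $s$ define a smooth divisor. By Lemma~\ref{lem:reduced}(a), $H_*^{\BM}(Y_r^s)$ is the weight $r$ homology of \eqref{eq:small}. Let $C^0\subset C$ be the part of degree less than $2n+3$. Since $\Sym^2A'$ lies in degree $2n+2$, we have $\partial C^0=0$. All boundaries lie in the ideal generated by $A'$, so $\Sym(B'\oplus C^0)$ injects into the homology. Its Poincar\'e series is coefficientwise at least $P^0(t,q)$, and therefore $H_c^j(Y_r\cap W_s)\neq0$. By Lemma~\ref{lem:leftexact}, $\pH^{j'}(\QQ_{Y_r})\neq0$ for some $j'\leq j$, and we conclude by (P1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cd}]
(a) For $1\leq i\leq n$, the number $b_{2i}-p_{2i}$ is $b_{2i-2}$ or $b_{2i}$, so it is positive. The series $P(t,q)$ is thus coefficientwise at least \eqref{eq:PPn}. It follows that in the coefficient of $t^r$ in \eqref{eq:main}, the class $[D]$ occurs with an exponent of $q$ which is at most $n+1+m(m+4)$. By assumption this is at most $2n$, so the Main Theorem applies. Since $E$ is supported at the origin and $D$ is not, all the assertions follow.

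(b) Every monomial $t^aq^j$ in $P(t,q)$ has $j\geq2a$. When $b_1\neq0$, the factor $(1-tq^2)^{-b_1}$ shows that $t^aq^{2a}$ occurs in both $P$ and $P^0$, for every $a$. Proposition~\ref{prop:allr} gives $\cd(Y_r)\geq N-2r$. In the coefficient of $t^r$ in \eqref{eq:main}, the lowest exponents of $q$ accompanying $[E]$ and $[D]$ are $2r$ and $n+2r-1$. These are at most $2n$ when $r\leq n$ and $2r\leq n+1$ respectively, and the Main Theorem gives the two equalities.
\end{proof}

\end{document}
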